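\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\Nlf}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subseteq}
\newcommand{\La}{\Lambda}
\newcommand{\conn}{\leftrightsquigarrow}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\dk}{d_{\mathsf K}}
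\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\Cov}{\mathsf{Cov}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\begin{document}

\title{Normal approximation for Gibbs processes\\ via block decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two central limit theorems (CLTs) of Hirsch, Otto and Svane for Gibbs processes whose interaction range is below the percolation threshold of the dominating Poisson process. First, a variance inequality reduces the CLT for weakly stabilizing functionals to the CLT for independent summands. Second, a block-by-block sampling scheme reduces the Kolmogorov bound for score sums to the Berry--Esseen theorem for $m$-dependent fields. Both reductions use only a coupling of two boundary conditions in a bounded window. They also lower the moment assumptions and remove the hereditary condition on the score.
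\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Gibbs point processes are standard models for interacting point patterns, but the distribution of a statistic of such a pattern is rarely known. Inference in large windows therefore rests on central limit theorems (CLTs). For Poisson input, Penrose and Yukich \cite{PY01} showed that a moment bound and weak stabilization suffice. For Gibbs input, Schreiber and Yukich \cite{SY13} and Xia and Yukich \cite{XY15} treated exponentially stabilizing scores under a branching condition on the interaction.

Hirsch, Otto and Svane \cite{HOS} reached all interaction ranges below the percolation threshold of the dominating Poisson process. They have two main theorems, and each is proved with substantial machinery.
\begin{enumerate}
\item Their CLT for weakly stabilizing functionals uses the martingale CLT and the ergodic theorem. To obtain a stationary limit of the martingale differences, they construct the infinite-volume process by a radial thinning and study how this thinning reacts to local perturbations.
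\item Their Kolmogorov bound for score sums uses the Stein bound of \cite{CRX}. This requires a simultaneous coupling of all Palm versions and covariance estimates for the coupled family.
\end{enumerate}
Their sequel \cite{HOS26} covers more general models, including pair potentials of unbounded range, again through infinite-volume couplings, martingale differences and Palm couplings. Cong, Xia and Yukich \cite{CXY} obtain rates for general mixing input, but in the Wasserstein distance and with a larger logarithmic factor.

We prove both theorems of \cite{HOS} without this machinery. The starting point is the basic disagreement coupling in a bounded window, which goes back to \cite{BM} and, in the continuum, to \cite{HH,LO}. We include its short proof and use it in two ways.
\begin{enumerate}
\item It gives a variance inequality of Efron--Stein type. By this inequality, a weakly stabilizing functional differs negligibly from the sum of its values on small separated blocks, and these values are almost independent. This is the strategy of Trinh \cite{Trinh} for Poisson input (see also \cite{CT}), combined with Bernstein's separated blocks. The idea of deriving a variance inequality from martingale differences and disagreement percolation is taken from the lattice work of Chazottes, Redig and V\"ollering \cite{CRV}.
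\item It shows that the Gibbs process is close in total variation to a process with logarithmic range of dependence, to which a theorem of Chen and Shao \cite{CS} applies. Local samplers of this kind are known in distributed computing \cite{FY} and for quantum Gibbs states \cite{BK}. For Poisson input, the reduction to local dependence appears in \cite{AB,PY05}.
\end{enumerate}
Our contribution is to adapt these ideas to continuum Gibbs processes and to show that they give both theorems. No result of \cite{HOS} or \cite{HOS26} enters the proofs, and we do not treat the more general models of \cite{HOS26}.

Section \ref{sec:mod} states the results, and Section \ref{sec:exa} illustrates them. Section \ref{sec:dc} contains the coupling. Sections \ref{sec:weak} and \ref{sec:quant}, which can be read independently, prove Theorems \ref{thm:1} and \ref{thm:2}.

\section{Model and main results}\label{sec:mod}

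Let $\Nlf$ be the space of locally finite subsets of $\R^d$. All sets and maps are measurable. We write $\#A$ for cardinality, $|A|$ for volume, $\LL$ for the law of a random element, and $B_r(A):=\{x:\dist(x,A)\le r\}$. Put
\[
Q_m:=[-m/2,m/2]^d,\qquad Q_{z,m}:=z+Q_m,\qquad K_z:=z+[-1/2,1/2)^d .
\]
For $z\in\Z^d$ and $m\in\N=\{1,2,\dots\}$, we call $Q_{z,m}$ a \emph{lattice cube} and $K_z$ a \emph{cell}. The number of cells meeting $A$ is denoted by $N(A)$.

\subsection{Conditions on the Gibbs process}

A \emph{Papangelou intensity} (PI) is a map $\kappa\colon\R^d\times\Nlf\to[0,\infty)$ such that $\kappa(x,\vp)\kappa(y,\vp\cup\{x\})$ is symmetric in $x$ and $y$. A point process $\XX$ is a \emph{Gibbs process} with PI $\kappa$ if, for all $f\ge0$,
\begin{equation}\label{eq:gnz}
\E\Big[\sum_{x\in\XX}f(x,\XX)\Big]=\int\E\big[f(x,\XX\cup\{x\})\kappa(x,\XX)\big]\,\mathrm dx .
\end{equation}
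For bounded $\La$ and locally finite $\psi\su\La^c$, let $\XX(\La,\psi)$ be the finite-volume Gibbs process. Its density with respect to the unit-rate Poisson process on $\La$ is proportional to $\prod_{i\le k}\kappa(x_i,\psi\cup\{x_1,\dots,x_{i-1}\})$ at $\{x_1,\dots,x_k\}$.

Let $\PP$ be a Poisson process of intensity $\alpha_0$, and let $r_c(\alpha_0)$ be the infimum of all $r$ for which $B_{r/2}(\PP)$ percolates. As in \cite{HOS}, our standing assumption is
\begin{equation}\label{eq:A}
\kappa\le\alpha_0,\qquad \kappa(x,\vp)=\kappa\big(x,\vp\cap B_{r_0}(x)\big),\qquad r_0<r_c(\alpha_0).\tag{A}
\end{equation}
We use three standard facts.
\begin{itemize}
\item[(F1)] \emph{DLR equations} \cite{Der}. For bounded $\La$, the conditional law of $\XX\cap\La$ given $\XX\sm\La=\psi$ is that of $\XX(\La,\psi)$. Likewise, for $\La'\su\La$, the conditional law of $\XX(\La,\psi)\cap\La'$ given $\XX(\La,\psi)\sm\La'=\vp$ is that of $\XX(\La',\psi\cup\vp)$.
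\item[(F2)] \emph{Poisson domination} \cite{GK}. The process $\XX(\La,\psi)$ can be realized as a subset of $\PP\cap\La$. An explicit thinning, which depends measurably on the data, is given in \cite[Theorem 5.1]{LO}.
\item[(F3)] \emph{Subcritical decay} \cite{DRT,Zie}. The probability that $B_{r_0/2}(\PP)$ connects the origin to distance $s$ decays exponentially in $s$. (For $d=1$, this is elementary.)
\end{itemize}

\subsection{Main results and conditions on the functional}

Let $H$ be a translation-invariant real functional on finite point patterns. Write $H_W(\vp):=H(\vp\cap W)$ and $H_n:=H_{Q_n}$. For $F\colon\Nlf\to\R$, define the \emph{removal cost}
\[
\nabla_{z,m}F:=F(\XX)-F(\XX\sm Q_{z,m}).
\]
The moment condition is that, for some $p>2$ and $b\ge1$,
\begin{equation}\label{eq:M}
\|\nabla_{z,m}H_n\|_p\le b\,m^b\qquad\text{for all }n,m\in\N,\ z\in\Z^d.
\end{equation}
The weak stabilization condition is that
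\begin{equation}\label{eq:S}
\nabla_{0,m}H_{W_k}\ \text{ converges in probability as }k\to\infty,
\end{equation}
for every $m\in\N$ and every sequence of lattice cubes $W_k$ with $\liminf_kW_k=\R^d$. In \cite{HOS}, these conditions are assumed with $p=5$ and with almost sure convergence.

\begin{theorem}[CLT under weak stabilization]\label{thm:1}
Let $\XX$ be a Gibbs process whose PI is translation-invariant and satisfies \eqref{eq:A}. If $H$ satisfies \eqref{eq:M} and \eqref{eq:S}, then there is $\sigma^2\in[0,\infty)$ such that
\[
n^{-d}\Var(H_n(\XX))\to\sigma^2\qquad\text{and}\qquad n^{-d/2}\big(H_n(\XX)-\E[H_n(\XX)]\big)\xrightarrow{\ d\ }N(0,\sigma^2).
\]
\end{theorem}

The second result needs no translation invariance. Let $g\colon\R^d\times\Nlf\to\R$ be a score with a \emph{stabilization radius} $R$. This means that $g(x,\vp)=g(x,\vp\cap B_{R(x,\vp)}(x))$ for $x\in\vp$, and that for each $r$ the event $\{R(x,\vp)\le r\}$ is determined by $\vp\cap B_r(x)$. We assume that there are positive constants $c_{\mathsf m},c_{\mathsf{es}},C_{\mathsf{es}}$ with
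\begin{align}
\E\big[|g(x_1,\XX\cup\{x_1,\dots,x_4\})|^4\big]&\le c_{\mathsf m},\label{eq:m2}\\
\P\big(R(x_1,\XX\cup\{x_1\})>r\big)&\le C_{\mathsf{es}}e^{-c_{\mathsf{es}}r},\label{eq:s2}
\end{align}
for all $r\ge0$ and all $x_1,\dots,x_4\in\R^d$, not necessarily distinct. The Kolmogorov distance is denoted by $\dk$.

\begin{theorem}[Kolmogorov bound for score sums]\label{thm:2}
Let $\XX$ be a Gibbs process satisfying \eqref{eq:A}, and assume \eqref{eq:m2} and \eqref{eq:s2}. Let $Q$ be a bounded Borel set, $N:=\max\{N(Q),2\}$ and $H:=\sum_{x\in\XX\cap Q}g(x,\XX)$. If $\Var(H)>0$, then
\begin{equation}\label{eq:be}
\dk\Big(\frac{H-\E[H]}{\sqrt{\Var(H)}},N(0,1)\Big)\le c_{\mathsf{norm}}\frac{N(\log N)^{2d}}{\Var(H)^{3/2}},
\end{equation}
where $c_{\mathsf{norm}}$ depends only on $d,\alpha_0,r_0,c_{\mathsf m},c_{\mathsf{es}},C_{\mathsf{es}}$. If $|Q|\ge q_0>1$ and $|B_{(\log|Q|)^2}(Q)|\le2|Q|$, then \eqref{eq:be} holds with $|Q|$ in place of $N$, the constant depending also on $q_0$.
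\end{theorem}

The last sentence is the bound of \cite{HOS}. There, $g$ is nonnegative, has sixth moments with five added points, and is \emph{hereditary}: a vanishing score stays zero when points are added. The tail condition is stated there as a limsup, which implies \eqref{eq:s2} with any smaller rate and some prefactor $C_{\mathsf{es}}$. The dependence of the constant on $C_{\mathsf{es}}$ and $q_0$ is not displayed in \cite{HOS}, whose proof is carried out for large $|Q|$. Section \ref{sec:const} shows that this dependence cannot be avoided.

\section{Examples}\label{sec:exa}

\subsection{Examples for Theorems \ref{thm:1} and \ref{thm:2}}
Conditions \eqref{eq:M} and \eqref{eq:S} are checked in \cite[Section 3]{HOS} for persistent Betti numbers and for the length of the minimal spanning tree.

For Theorem \ref{thm:2}, let $g(x,\vp)$ indicate that exactly $k\ge1$ other points of $\vp$ lie in $B_a(x)$. This score is not hereditary, but it is bounded and we can take $R\equiv a$. Hence, if the variance is of volume order, then the number of vertices of degree $k$ in $Q_n$ is asymptotically normal with rate $(\log n)^{2d}n^{-d/2}$.

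\subsection{The constant in Theorem \ref{thm:2}}\label{sec:const}
Let $\XX$ be a unit-rate Poisson process. If $g\equiv1$ and $Q$ is a cube with $|Q|\downarrow1$, then $|Q|(\log|Q|)^{2d}\Var(H)^{-3/2}\to0$, whereas $H$ tends to a Poisson variable. So $|Q|$ must stay away from $1$.

Next, take $Q=Q_n$ and $g(x,\vp)=1+\one\{x\in Q_n,\ \#(\vp\cap Q_n)\text{ is even}\}$. This score is bounded and hereditary. With $R\equiv\sqrt d\,n$, it satisfies \eqref{eq:s2} with every rate. The variance is of order $n^{2d}$, and the standardized sum tends to a two-point law. So the constant must depend on $C_{\mathsf{es}}$.

\section{Disagreement coupling}\label{sec:dc}

Write $A\conn D$ if there is a finite sequence of points of $\PP$, with consecutive distances at most $r_0$, that starts in $B_{r_0}(A)$ and ends in $B_{r_0}(D)$. This relation is symmetric. Cover $B_{r_0}(K_z)$ by a fixed number of balls of radius $r_0/2$. If $K_z\conn D$, then the center of one of these balls lies in a component of $B_{r_0/2}(\PP)$ that comes within distance $r_0$ of $D$. Thus (F3) and a union bound give $c_1,c_2>0$, depending only on $d,\alpha_0,r_0$, such that
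\begin{equation}\label{eq:perc}
\P(A\conn D)\le c_1N(A)e^{-c_2\dist(A,D)}.
\end{equation}

\begin{lemma}[Coupling in a bounded window; cf.\ \cite{BM,HH,LO}]\label{lem:dc}
Let $\La$ be bounded, and let $\psi,\psi'\su\La^c$ be locally finite with symmetric difference $\psi\triangle\psi'\su D$. There is a coupling $(\xi,\xi')$ of $\XX(\La,\psi)$ and $\XX(\La,\psi')$, measurable in $(\psi,\psi')$, such that for every $A$,
\[
\P(\xi\cap A\ne\xi'\cap A)\le\P(A\conn D).
\]
\end{lemma}

\begin{proof}
We fill $\La$ in layers, starting from $\La_0:=\La$ and $\eta_0:=\psi\triangle\psi'$. In step $k\ge1$, set
\[
A_k:=\La_{k-1}\cap B_{r_0}(\eta_{k-1}),\qquad\La_k:=\La_{k-1}\sm A_k.
\]
The \emph{current boundary conditions} are $\psi$ and $\psi'$, together with the points of $\xi$ and $\xi'$, respectively, that have been placed so far. Draw a new Poisson process of intensity $\alpha_0$ on $\La_{k-1}$. By (F2), thin it in two ways to obtain Gibbs processes on $\La_{k-1}$ with the two current boundary conditions. Keep only the restrictions of these three processes to $A_k$, and call them $\eta_k$, $\xi\cap A_k$ and $\xi'\cap A_k$. Stop as soon as $\eta_k=\es$.

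Given the past, $\eta_k$ is Poisson on $A_k$. Hence $\eta_1,\eta_2,\dots$ are distributed as the generations in a breadth-first search of $\PP\cap\La$ from $\eta_0$ with steps of length at most $r_0$. In particular, the construction stops at an almost surely finite step $\tau$. The current boundary conditions then differ only at points of $\eta_0\cup\dots\cup\eta_{\tau-1}$, and every point of $\La_\tau$ is more than $r_0$ away from these. By \eqref{eq:A}, they define the same Gibbs law on $\La_\tau$. Complete $\xi$ and $\xi'$ by a common sample from this law. Then $\xi\triangle\xi'\su\bigcup_{k\ge1}\eta_k$, which gives the asserted bound.

It remains to check the marginals. For bounded $f$, let $M_k$ be the conditional mean of $f$, given the first $k$ steps, when $\xi\sm\La_k$ is completed by a Gibbs process on $\La_k$ with the current boundary condition. The set $A_k$ is known before step $k$, so (F1) shows that $(M_k)$ is a bounded martingale. Therefore, $\E[f(\xi)]=\E[M_\tau]=M_0=\E[f(\XX(\La,\psi))]$. The same argument applies to $\xi'$.
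\end{proof}

Let $G_{A,\La}(\psi)$ denote the law of $\XX(\La,\psi)\cap A$.

\begin{corollary}[Spatial mixing]\label{cor:mix}
Let $A\su U$ be bounded and let $S\cap A=\es$. Almost surely,
\begin{align}
\dtv\big(\LL(\XX\cap A\mid\XX\cap S),\,G_{A,U\sm S}(\XX\cap S\cap U)\big)&\le c_1N(A)e^{-c_2\dist(A,U^c)},\label{eq:loc}\\
\dtv\big(\LL(\XX\cap A\mid\XX\cap S),\,\LL(\XX\cap A)\big)&\le2c_1N(A)e^{-c_2\dist(A,S)},\label{eq:mix}
\end{align}
where in \eqref{eq:mix} we assume $\dist(A,S)>0$.
\end{corollary}

\begin{proof}
Put $\La:=U\sm S$. By (F1), the law of $\XX\cap A$ given $\XX\sm\La$ is $G_{A,\La}(\XX\sm\La)$. The boundary conditions $\XX\sm\La$ and $\XX\cap S\cap U$ differ only in $U^c$, so we can apply Lemma \ref{lem:dc} and \eqref{eq:perc}. Averaging conditionally on $\XX\cap S$ gives \eqref{eq:loc}.

For \eqref{eq:mix}, take $U:=\{x:\dist(x,A)<\dist(A,S)\}$. By \eqref{eq:loc} for $S$ and for $\es$, both laws are within $c_1N(A)e^{-c_2\dist(A,S)}$ of $G_{A,U}(\es)$.
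\end{proof}

Taking $S=\es$ and $U\uparrow\R^d$ in \eqref{eq:loc} shows that $\kappa$ determines the law of $\XX$. In particular, $\XX$ is stationary if $\kappa$ is translation-invariant.

We also need the chain rule for total variation. Suppose that $(\xi_1,\dots,\xi_k)$ is a random sequence and that $(\zeta_1,\dots,\zeta_k)$ is generated by kernels $P_i$, so that $\LL(\zeta_i\mid\zeta_1,\dots,\zeta_{i-1})=P_i(\zeta_1,\dots,\zeta_{i-1})$. Then
\begin{equation}\label{eq:chain}
\dtv\big((\xi_i)_{i\le k},(\zeta_i)_{i\le k}\big)\le\sum_{i\le k}\E\Big[\dtv\big(\LL(\xi_i\mid\xi_1,\dots,\xi_{i-1}),P_i(\xi_1,\dots,\xi_{i-1})\big)\Big].
\end{equation}
This follows by coupling each step maximally for as long as the two sequences agree.

\section{Proof of Theorem \ref{thm:1} -- reduction to independent blocks}\label{sec:weak}

We first bound the variance of a general functional by its removal costs. We then apply this bound to the difference between $H_n$ and a sum over blocks.

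\subsection{A variance inequality}

\begin{proposition}[Variance inequality]\label{pr:var}
Let $q>2$. There are $c,C>0$, depending only on $d,\alpha_0,r_0,q$, with the following property. If $F(\vp)$ depends only on $\vp\cap W$ for some bounded $W$, and $\E[F(\XX)^2]<\infty$, then
\[
\Var(F(\XX))\le C\sum_{m\ge1}e^{-cm}\sum_{z\in\Z^d}\|\nabla_{z,m}F\|_q^2 .
\]
\end{proposition}

\begin{proof}
Enumerate $\Z^d$ as $z_1,z_2,\dots$, and put
\[
\La_k:=K_{z_1}\cup\dots\cup K_{z_k},\qquad\GG_k:=\sigma(\XX\sm\La_k),\qquad M_k:=\E[F(\XX)\mid\GG_k].
\]
By \eqref{eq:mix}, $\XX\cap W$ is independent of $\bigcap_k\GG_k$. So the reverse martingale $(M_k)$ starts at $M_0=F(\XX)$ and tends to $\E[F(\XX)]$ in $L^2$. By orthogonality,
\[
\Var(F(\XX))=\sum_{k\ge1}\E[(M_{k-1}-M_k)^2].
\]

Fix $k$ and write $z:=z_k$. Let $\psi',\psi''$ be two copies of $\XX\sm\La_{k-1}$ that agree outside $\La_k$ and are conditionally independent given this common part. They differ only in $K_z$. Extend them to $\La_{k-1}$ with the coupling of Lemma \ref{lem:dc}. By (F1), this yields two processes $\XX',\XX''$ with the law of $\XX$. Moreover, $\E[F(\XX')\mid\psi',\psi'']$ and $\E[F(\XX'')\mid\psi',\psi'']$ are copies of $M_{k-1}$ that are conditionally independent given the common part. By Jensen's inequality,
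\[
2\,\E[(M_{k-1}-M_k)^2]=\E\Big[\E[F(\XX')-F(\XX'')\mid\psi',\psi'']^2\Big]\le\E\big[(F(\XX')-F(\XX''))^2\big].
\]

Let $\rho$ be the least $m\in\N$ with $\XX'\triangle\XX''\su Q_{z,m}$. Lemma \ref{lem:dc} and \eqref{eq:perc} give
\[
\P(\rho>m)\le\P(K_z\conn Q_{z,m}^c)\le c_1e^{-c_2(m-1)/2}.
\]
On $\{\rho=m\}$ we have $\XX'\sm Q_{z,m}=\XX''\sm Q_{z,m}$. On this event, $F(\XX')-F(\XX'')$ is therefore the difference of two variables, each of which has the unconditional law of $\nabla_{z,m}F$. H\"older's inequality yields
\[
\E\big[(F(\XX')-F(\XX''))^2\big]\le4\sum_{m\ge1}\P(\rho=m)^{1-2/q}\,\|\nabla_{z,m}F\|_q^2 .
\]
Summing over $k$ proves the claim.
\end{proof}

\subsection{Approximation by a sum over blocks}

Subtracting a constant, we may assume that $H(\es)=0$. Fix $q\in(2,p)$. By \eqref{eq:M} and stationarity,
\begin{equation}\label{eq:MW}
\|\nabla_{z,m}H_W\|_p\le b\,m^b\ \text{ for all lattice cubes $W$},\qquad\|H_L(\XX)\|_p=\|\nabla_{0,L}H_L\|_p\le bL^b .
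\end{equation}
For each $m$, we have
\begin{equation}\label{eq:om}
\omega_m(t):=\sup_{W,W'\supseteq Q_t}\|\nabla_{0,m}H_W-\nabla_{0,m}H_{W'}\|_q\to0\qquad\text{as }t\to\infty,
\end{equation}
where the supremum is over lattice cubes. Indeed, choose $W_t,W_t'\supseteq Q_t$ for every $t\in\N$. Along the sequence $W_1,W_1',W_2,W_2',\dots$, the removal costs converge in probability by \eqref{eq:S}. They are bounded in $L^p$, so they converge in $L^q$.

For integers $n\ge L\ge1$, define
\[
h:=L+\lceil\sqrt L\rceil,\qquad V_j:=Q_{hj,L},\qquad J:=\{j\in\Z^d:V_j\su Q_n\},\qquad S_{n,L}:=\sum_{j\in J}H_{V_j}.
\]
The blocks satisfy $\dist(V_i,V_j)\ge\sqrt L\,|i-j|_\infty$, and $\#J\sim(n/h)^d$ as $n/L\to\infty$.

\begin{lemma}[Approximate additivity]\label{lem:add}
If $L\to\infty$ and $n/L\to\infty$, then $n^{-d}\Var\big(H_n(\XX)-S_{n,L}(\XX)\big)\to0$.
\end{lemma}

\begin{proof}
Put $F:=H_n-S_{n,L}$ and $T_m:=n^{-d}\sum_z\|\nabla_{z,m}F\|_q^2$. The cost $\nabla_{z,m}F$ vanishes unless $Q_{z,m}$ meets $Q_n$, which happens for at most $(n+m+1)^d$ sites $z$. Since $Q_{z,m}$ meets at most $(m+1)^d$ blocks, \eqref{eq:MW} gives
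\[
\|\nabla_{z,m}F\|_q\le b_m:=\big(1+(m+1)^d\big)\,b\,m^b .
\]
Hence $T_m\le(m+2)^db_m^2$, uniformly in $n$ and $L$. By Proposition \ref{pr:var} and dominated convergence, it suffices to show that $T_m\to0$ for each fixed $m$.

Fix an integer $t\ge m$. Call $z$ \emph{interior} if $Q_{z,t}\su V_j$ for some $j\in J$. Then $\nabla_{z,m}F=\nabla_{z,m}H_{Q_n}-\nabla_{z,m}H_{V_j}$, and both cubes contain $Q_{z,t}$. By stationarity, $\|\nabla_{z,m}F\|_q\le\omega_m(t)$. There are at least $\#J\,(L-t)^d=(1-o(1))n^d$ interior sites. So only $o(n^d)$ other sites contribute to $T_m$, each by at most $n^{-d}b_m^2$. Thus $\limsup T_m\le\omega_m(t)^2$, and we let $t\to\infty$ using \eqref{eq:om}.
\end{proof}

\subsection{Variance asymptotics and asymptotic normality}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Variance.} Ibragimov's inequality \cite{Ibr} states that $|\Cov(X,Y)|\le2\sqrt\phi\,\|X\|_2\|Y\|_2$ whenever $\dtv(\LL(X\mid Y),\LL(X))\le\phi$ almost surely. Together with \eqref{eq:mix}, \eqref{eq:MW} and $N(V_j)\le(L+1)^d$, it gives
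\[
\big|\Var(S_{n,L}(\XX))-\#J\,\Var(H_L(\XX))\big|\le C\,\#J\,L^{2b+d/2}\sum_{j\ne0}e^{-c_2\sqrt L|j|_\infty/2},
\]
with $C$ independent of $n$ and $L$. The right-hand side is $o(n^d)$ as $L\to\infty$. Put
\[
s_n^2:=n^{-d}\Var(H_n(\XX)),\qquad u_{n,L}^2:=n^{-d}\,\#J\,\Var(H_L(\XX)),
\]
with $s_n,u_{n,L}\ge0$. By Lemma \ref{lem:add} and the triangle inequality in $L^2$,
\begin{equation}\label{eq:su}
s_n-u_{n,L}\to0\qquad\text{as }L\to\infty,\ n/L\to\infty.
\end{equation}
So, for each $\varepsilon>0$, there is a fixed $L$ with $|s_n-u_{n,L}|\le\varepsilon$ for all large $n$. For fixed $L$, the sequence $u_{n,L}$ has a finite limit. Hence $(s_n)$ is a Cauchy sequence, and we call its limit $\sigma$.

\emph{Normality.} Now take $L:=\lceil(\log n)^3\rceil$. By Lemma \ref{lem:add}, it suffices to prove the CLT for $S_{n,L}(\XX)$. By \eqref{eq:mix} and \eqref{eq:chain}, the total variation distance between $(H_{V_j}(\XX))_{j\in J}$ and a family of independent copies of $H_L(\XX)$ is at most
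\[
2c_1\,\#J\,(L+1)^de^{-c_2(\log n)^{3/2}}\to0 .
\]
The sum of the independent copies, divided by $n^{d/2}$, has variance $u_{n,L}^2$, which tends to $\sigma^2$ by \eqref{eq:su}. Lyapunov's condition holds because, by \eqref{eq:MW} and $p>2$,
\[
\#J\,n^{-dp/2}\,\E\big[|H_L(\XX)-\E[H_L(\XX)]|^p\big]\le n^{d-dp/2}(2bL^b)^p\to0 .
\]
The CLT for independent summands, or Chebyshev's inequality if $\sigma=0$, completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2} -- reduction to an $m$-dependent field}\label{sec:quant}

A family $(X_z)$ indexed by a subset of $\Z^d$ is \emph{$m$-dependent} if two subfamilies are independent whenever their index sets are at sup-distance greater than $m$. We use the following classical bound.

\begin{theorem}[Theorem 2.6 in \cite{CS}, with $p=3$]\label{thm:cs}
Let $(X_z)$ be a finite $m$-dependent family of centered variables with $\Var(\sum_zX_z)=1$. Then
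\[
\dk\Big(\sum_zX_z,N(0,1)\Big)\le75\,(10m+1)^{2d}\sum_z\E[|X_z|^3].
\]
\end{theorem}

For $\ell\in\N$, partition $\R^d$ into the \emph{tiles} $T_i:=\ell K_i$, $i\in\Z^d$.

\begin{lemma}[Finite-range approximation]\label{lem:fr}
Let $I\su\Z^d$ be finite and $W:=\bigcup_{i\in I}T_i$. There is a point process $\YY$ on $W$ such that
\[
\dtv(\XX\cap W,\YY)\le c_1\,\#I\,(\ell+1)^de^{-c_2\ell},
\]
and such that the restrictions of $\YY$ to two sets at sup-distance at least $2^{d+1}\ell$ are independent.
\end{lemma}

\begin{proof}
Give each $i\in I$ one of the colors $0,\dots,2^d-1$ according to its class modulo $2\Z^d$, and list $I$ in order of increasing color. Let $S_i$ be the union of the tiles listed before $T_i$. Let $U_i$ be the union of all $T_j$ with $j\in\Z^d$ and $|j-i|_\infty\le1$. Going through the list, sample $\YY\cap T_i$ from
\[
G_{T_i,U_i\sm S_i}(\YY\cap S_i\cap U_i).
\]
We have $\dist(T_i,U_i^c)=\ell$ and $N(T_i)\le(\ell+1)^d$, so \eqref{eq:loc} and \eqref{eq:chain} give the total variation bound.

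Realize $\YY\cap T_i$ as a function of $\YY\cap S_i\cap U_i$ and a uniform variable $\theta_i$, where the $\theta_i$ are independent. Neighboring tiles have different colors, so every tile in $S_i\cap U_i$ has a smaller color than $T_i$. By induction, if $i$ has color $k$, then $\YY\cap T_i$ is a function of $(\theta_j:|j-i|_\infty\le k)$. Points at sup-distance at least $2^{d+1}\ell$ lie in tiles whose indices are at sup-distance greater than $2(2^d-1)$. The two restrictions are therefore functions of disjoint families of the $\theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Below, $C$ denotes constants that depend only on $d,\alpha_0,r_0,c_{\mathsf m},c_{\mathsf{es}},C_{\mathsf{es}}$. The index $z$ runs over the at most $N$ sites with $K_z\cap Q\ne\es$.

\emph{Moments.} Put $a_z:=\sum_{x\in\XX\cap K_z}|g(x,\XX)|$. Expand $a_z^4$ into $15$ sums over $k\le4$ distinct points, with exponents $n_1+\dots+n_k=4$. Applying \eqref{eq:gnz} $k$ times, and then H\"older's inequality and \eqref{eq:m2}, bounds the mean of each sum by
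\[
\alpha_0^k\int_{K_z^k}\E\Big[\prod_{i\le k}|g(x_i,\XX\cup\{x_1,\dots,x_k\})|^{n_i}\Big]\,\mathrm dx_1\cdots\mathrm dx_k\le\alpha_0^kc_{\mathsf m}.
\]
Hence $\E[a_z^4]\le C$ and $\|H\|_4\le CN$.

\emph{Localization.} Let $\ell:=\lceil\max\{34/c_2,17/c_{\mathsf{es}}\}\log N\rceil$, and define
\[
f_z(\vp):=\sum_{x\in\vp\cap Q\cap K_z}g(x,\vp)\one\{R(x,\vp)\le\ell\},\qquad\bar f_z:=f_z\one\{|f_z|\le N^4\}.
\]
If $R(x,\vp)\le\ell$, then $R(x,\vp\cap B_\ell(x))=R(x,\vp)$, because the events $\{R\le r\}$ with $r\le\ell$ are determined inside $B_\ell(x)$. It follows that $g(x,\vp\cap B_\ell(x))=g(x,\vp)$. Thus $\bar f_z(\vp)$ depends only on $\vp\cap B_\ell(K_z)$.

The sets $B_\ell(K_z)$ are covered by a union $W$ of at most $4^dN$ tiles. By Lemma \ref{lem:fr} and the choice of $\ell$, we can couple $\XX$ and $\YY$ so that $\P(\XX\cap W\ne\YY)\le CN^{-16}$. Put
\[
Y_z:=\bar f_z(\YY),\qquad H':=\sum_zY_z .
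\]
The family $(Y_z)$ is $m$-dependent with $m:=2^{d+2}\ell\le C\log N$. Moreover,
\begin{equation}\label{eq:Y4}
\E[Y_z^4]\le\E[a_z^4]+N^{16}\,\P(\XX\cap W\ne\YY)\le C .
\end{equation}
By \eqref{eq:gnz} and \eqref{eq:s2}, the probability that some $x\in\XX\cap K_z$ has $R(x,\XX)>\ell$ is at most $\alpha_0C_{\mathsf{es}}e^{-c_{\mathsf{es}}\ell}\le CN^{-17}$. By Markov's inequality, $\P(a_z>N^4)\le CN^{-16}$. Consequently, for a constant $C_0\ge1$,
\begin{equation}\label{eq:close}
\P(H\ne H')\le CN^{-15},\qquad\|H-H'\|_2\le\|H-H'\|_4\,\P(H\ne H')^{1/4}\le C_0N^{-2}.
\end{equation}

\emph{Conclusion.} Let $\mu,\sigma$ and $\mu',\sigma'$ be the means and standard deviations of $H$ and $H'$. We may assume $\sigma\ge2C_0$, since otherwise the right-hand side of \eqref{eq:be} exceeds $1$ for a suitable $c_{\mathsf{norm}}$. By \eqref{eq:close}, both $|\mu-\mu'|$ and $|\sigma-\sigma'|$ are at most $C_0N^{-2}$, so $\sigma'\ge\sigma/2\ge1$. The laws $N(\mu,\sigma^2)$ and $N(\mu',\sigma'^2)$ are at Kolmogorov distance at most $(|\mu-\mu'|+|\sigma-\sigma'|)/\min\{\sigma,\sigma'\}$. Applying Theorem \ref{thm:cs} to $(Y_z-\E[Y_z])/\sigma'$ and using \eqref{eq:Y4}, we obtain
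\begin{align*}
\dk\big(H,N(\mu,\sigma^2)\big)&\le\P(H\ne H')+\dk\big(H',N(\mu',\sigma'^2)\big)+CN^{-2}\\
&\le C\,\frac{N(\log N)^{2d}}{\sigma^3}+CN^{-2}.
\end{align*}
Since $\sigma\le CN$, we have $N^{-2}\le CN\sigma^{-3}$. This proves \eqref{eq:be}.

Finally, suppose that $|Q|\ge q_0>1$ and $|B_{(\log|Q|)^2}(Q)|\le2|Q|$. Put $r:=\min\{1/2,(\log q_0)^2\}$. A cell containing a point $x\in Q$ contains, up to a null set, an orthant of $B_r(x)$. Hence
\[
N(Q)\,2^{-d}|B_r(0)|\le|B_r(Q)|\le2|Q|.
\]
So $N(\log N)^{2d}$ is at most $|Q|(\log|Q|)^{2d}$ times a constant depending only on $d$ and $q_0$.
\end{proof}

\end{document}
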